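# A short proof of the trace formula for pairs of contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malamud, Neidhardt and Peller proved that two contractions with trace class difference have an integrable spectral shift function, and that the trace formula holds for every analytic operator Lipschitz function. We give a short elementary proof. It uses no double operator integrals, Schur multipliers, perturbation determinants or spectral theory of dilations. A single square-summability estimate gives both the absolute continuity of spectral shift and the extension to all operator Lipschitz functions.

## 1. The theorem and its earlier proofs

Hilbert spaces are complex and separable. We write $S_1$ for the trace class, $\|\cdot\|_1$ for its norm, and $u\otimes v$ for the operator $x\mapsto\langle x,v\rangle u$. Normalized Lebesgue measure on $\mathbb T$ is $m$, so $d\zeta=2\pi i\zeta\,dm$.

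For $f$ in the disc algebra and $0<r<1$, put $f_r(z)=f(rz)$. For a contraction $T$, the operator $f(T)$ is, as usual, the norm limit of $f_r(T)$ as $r\uparrow1$. The class $\mathrm{OL}_A$ consists of those $f$ for which there is a constant $L$ with
$$
\|f(T)-f(R)\|\le L\|T-R\|\qquad\text{for all contractions }T,R. \tag{1}
$$
It is equivalent to require such an inequality only for normal contractions, or only for unitaries [KS]; a short proof is included in §3.1. Taking scalars in (1) gives $|f'|\le L$ in the disc. Hence $f'$ has radial limits almost everywhere, and $f_r'\to f'$ boundedly almost everywhere on $\mathbb T$.

**Theorem 1.** *Let $T_0,T_1$ be contractions on $H$ with $K=T_1-T_0\in S_1$. There is $\xi\in L^1(\mathbb T)$, with $\int_{\mathbb T}|\xi|\,|d\zeta|\le\|K\|_1$, such that for every $f\in\mathrm{OL}_A$ the operator $f(T_1)-f(T_0)$ is of trace class and*
$$
\operatorname{tr}\big(f(T_1)-f(T_0)\big)=\int_{\mathbb T}f'(\zeta)\,\xi(\zeta)\,d\zeta. \tag{2}
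$$
*Moreover,*
$$
f_r(T_1)-f_r(T_0)\longrightarrow f(T_1)-f(T_0)\quad\text{in trace norm as }r\uparrow1. \tag{3}
$$

Formula (2) is the main theorem of Malamud, Neidhardt and Peller [MNP2, Theorem 4.3].

### Previous work

For self-adjoint and unitary pairs the trace formula goes back to Lifshits and Krein [K1, K2]. Peller [P2] and Aleksandrov and Peller [AP2] extended it to all operator Lipschitz functions.

For contractions, (2) was first proved in [MNP1], by combining double operator integrals with perturbation determinants. The simplest complete proof we know is the second one, in [MNP2]. These are also the two proofs described in the recent paper [MNP3]. The short proof of Chattopadhyay and Sinha [CS] gives a real $\xi$, but it assumes $\|T_0\|<1$ and $\sum n|\hat f(n)|<\infty$, and it uses Krein's theorem.

Following Birman and Solomyak [BS], the proof in [MNP2] differentiates along the segment from $T_0$ to $T_1$. It needs four further ingredients:

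1. The Haagerup factorization of the divided difference of an arbitrary $f\in\mathrm{OL}_A$, with factors in the disc algebra [AP1, Theorems 3.9.1 and 3.9.2].
2. Double operator integrals with respect to semi-spectral measures, with a differentiation theorem and a trace theorem for them [MNP1, Theorems 4.1 and 5.1].
3. Weak-star integration of measures, and measurability arguments in $S_1$ and $L^1$.
4. The canonical decomposition of a contraction, and the Sz.-Nagy–Foiaş theorem that the minimal unitary dilation of a completely nonunitary contraction is absolutely continuous.

### What is new

We keep the segment and use none of these four ingredients. The proof is contained in §2. Beyond the definitions above, it uses only basic properties of the trace class, Parseval's identity, Minkowski's inequality and dominated convergence.

It is pointed out in [MNP2] that proving (2) for smooth functions is not enough, because the space of operator Lipschitz functions is nonseparable. Statement (3), which we have not seen elsewhere, removes this obstacle: for a fixed pair of contractions, approximation does work. The estimate behind (3) also exhibits $\xi$ as an $L^1$-convergent sum of explicit $L^2$ functions.

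Several ideas have antecedents. Step 1 is a quantitative form of the extreme point argument in [MNP2, Lemma 4.2], and its conclusion is a discrete form of Kato smoothness. Frank and Pushnitski [FP] used Kato smoothness to estimate functions of perturbed self-adjoint operators. The operator Poisson kernel in Step 2 is classical [SNF, Chapter I]. The fact that operator Lipschitz functions have trace class Hankel matrices is due to Peller [P1]; we prove it directly in Step 3.

## 2. Proof of Theorem 1

Put $T_t=T_0+tK$ for $0\le t\le1$. Fix a Schmidt expansion
$$
K=\sum_\ell s_\ell\,u_\ell\otimes v_\ell ,
$$
where $(u_\ell)$ and $(v_\ell)$ are orthonormal, $s_\ell>0$ and $\sum s_\ell=\|K\|_1$.

Let $g=\sum\hat g(n)z^n$ be holomorphic in a neighbourhood of the closed disc. For a contraction $T$ and a bounded operator $X$, termwise differentiation gives
$$
D_g(T)[X]:=\frac{d}{d\varepsilon}\,g(T+\varepsilon X)\Big|_{\varepsilon=0}
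=\sum_{j,k\ge0}\hat g(j+k+1)\,T^jXT^k .
$$
The coefficients are absolutely summable, so the series converges in $S_1$ when $X\in S_1$. We have
$$
g(T_1)-g(T_0)=\int_0^1D_g(T_t)[K]\,dt, \tag{4}
$$
and the integrand is continuous in $S_1$. By cyclicity of the trace,
$$
\operatorname{tr}\big(Y\,D_g(T)[X]\big)=\operatorname{tr}\big(X\,D_g(T)[Y]\big)
\qquad(X\in S_1,\ Y\text{ bounded}). \tag{5}
$$
Since $D_g(T)[I]=g'(T)$, it follows that
$$
\operatorname{tr}\big(g(T_1)-g(T_0)\big)=\int_0^1\operatorname{tr}\big(Kg'(T_t)\big)\,dt. \tag{6}
$$

### Step 1. A square-summability estimate

Let $0<t<1$. For every $x\in H$,
$$
\|T_tx\|^2+t(1-t)\|Kx\|^2=(1-t)\|T_0x\|^2+t\|T_1x\|^2\le\|x\|^2 .
$$
Replace $x$ by $T_t^nx$ and sum over $n$. The sum telescopes and gives
$$
t(1-t)\sum_{n\ge0}\|KT_t^nx\|^2\le\|x\|^2 .
$$
The same holds with $K^*,T_t^*$ in place of $K,T_t$. Define
$$
A_{\ell,t}\,x=\big(\langle T_t^{*n}x,u_\ell\rangle\big)_{n\ge0},\qquad
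B_{\ell,t}\,x=\big(\langle T_t^{n}x,v_\ell\rangle\big)_{n\ge0}.
$$
Since $s_\ell|\langle y,u_\ell\rangle|\le\|K^*y\|$ and $s_\ell|\langle y,v_\ell\rangle|\le\|Ky\|$, these are bounded operators from $H$ to $\ell^2$, with
$$
\|A_{\ell,t}\|,\ \|B_{\ell,t}\|\le\frac1{s_\ell\sqrt{t(1-t)}}. \tag{7}
$$

### Step 2. The function $\xi$

For $n\ge0$ put $M_n=\int_0^1T_t^n\,dt$ and $M_{-n}=M_n^*$. By (7) and Minkowski's inequality, for $x=u_\ell$ and for $x=v_\ell$,
$$
\Big(\sum_{n\ge0}|\langle M_nx,x\rangle|^2\Big)^{1/2}
\le\int_0^1\frac{dt}{s_\ell\sqrt{t(1-t)}}=\frac{\pi}{s_\ell}. \tag{8}
$$
For $0<r<1$ and $\zeta\in\mathbb T$ let
$$
P_r(\zeta)=\sum_{n\in\mathbb Z}r^{|n|}\zeta^{-n}M_n
=\int_0^1\big(2\operatorname{Re}(I-r\bar\zeta T_t)^{-1}-I\big)\,dt .
$$
This operator is positive, because for $\|Z\|<1$
$$
2\operatorname{Re}(I-Z)^{-1}-I=(I-Z^*)^{-1}(I-Z^*Z)(I-Z)^{-1}.
$$
Therefore
$$
|\langle P_r(\zeta)u_\ell,v_\ell\rangle|
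\le\tfrac12\langle P_r(\zeta)u_\ell,u_\ell\rangle+\tfrac12\langle P_r(\zeta)v_\ell,v_\ell\rangle .
$$
The right side has integral $1$ with respect to $m$. By (8) and Parseval's identity, it is bounded in $L^2(m)$ uniformly in $r$. Hence so is the left side, which means that $\sum_{n\in\mathbb Z}|\langle M_nu_\ell,v_\ell\rangle|^2<\infty$. Thus $\langle P_ru_\ell,v_\ell\rangle$ converges in $L^2(m)$ to
$$
w_\ell(\zeta)=\sum_{n\in\mathbb Z}\langle M_nu_\ell,v_\ell\rangle\,\zeta^{-n},
\qquad\text{and}\qquad\int_{\mathbb T}|w_\ell|\,dm\le1 .
$$
Define
$$
\xi(\zeta)=\frac1{2\pi i\zeta}\sum_\ell s_\ell\,w_\ell(\zeta).
$$
The series converges in $L^1$, and $\int|\xi|\,|d\zeta|\le\|K\|_1$. For $n\ge0$,
$$
\int_{\mathbb T}\zeta^n\xi(\zeta)\,d\zeta=\sum_\ell s_\ell\langle M_nu_\ell,v_\ell\rangle
=\int_0^1\operatorname{tr}(KT_t^n)\,dt .
$$
Expanding $g'$ in its Taylor series and using (6), we get
$$
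\operatorname{tr}\big(g(T_1)-g(T_0)\big)=\int_{\mathbb T}g'\xi\,d\zeta \tag{9}
$$
for every $g$ holomorphic near the closed disc.

### Step 3. Consequences of the Lipschitz condition

Let $f$ satisfy (1), let $T$ be a contraction and let $Y$ be bounded. For fixed $r<1$ and small $\varepsilon$, the operator $r(T+\varepsilon Y)$ is a contraction. So (1) gives $\|D_{f_r}(T)[Y]\|\le L\|Y\|$. Taking the supremum over $\|Y\|\le1$ in (5), we obtain
$$
\|D_{f_r}(T)[X]\|_1\le L\|X\|_1\qquad(X\in S_1). \tag{10}
$$

Write $\Gamma_g=(\hat g(j+k+1))_{j,k\ge0}$ for the Hankel matrix of a power series $g$. If $S$ is the bilateral shift, $Se_n=e_{n+1}$, then
$$
D_{f_r}(S)[e_0\otimes e_0]=\sum_{j,k\ge0}\widehat{f_r}(j+k+1)\,e_j\otimes e_{-k}.
$$
This is $\Gamma_{f_r}$ with its columns relabelled, so $\|\Gamma_{f_r}\|_1\le L$ by (10). These bounded matrices converge entrywise, and hence weakly, to $\Gamma_f$. Closed balls of $S_1$ are closed in the weak operator topology, so $\Gamma_f\in S_1$.

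Now $\Gamma_{f_r}=\Lambda_r\Gamma_f\Lambda_r$, where $\Lambda_r=\operatorname{diag}(r^{j+1/2})$ is a contraction. The convergence $\|\Lambda_r\Gamma\Lambda_r-\Gamma\|_1\to0$ is obvious for finite matrices $\Gamma$, and so by density it holds for all $\Gamma\in S_1$. Therefore
$$
\|\Gamma_{f_r}-\Gamma_f\|_1\to0\qquad(r\uparrow1). \tag{11}
$$

### Step 4. Passage to the limit

For $g$ holomorphic near the closed disc and $0<t<1$,
$$
D_g(T_t)[u_\ell\otimes v_\ell]=A_{\ell,t}^*\,\Gamma_g\,B_{\ell,t}. \tag{12}
$$
Indeed, both sides have the sesquilinear form
$$
(x,y)\mapsto\sum_{j,k\ge0}\hat g(j+k+1)\,\langle T_t^kx,v_\ell\rangle\,\langle T_t^ju_\ell,y\rangle .
$$

Put $\Delta_r=f_r(T_1)-f_r(T_0)$. By (4),
$$
\|\Delta_r-\Delta_\rho\|_1\le\sum_\ell s_\ell\int_0^1\big\|D_{f_r-f_\rho}(T_t)[u_\ell\otimes v_\ell]\big\|_1\,dt .
$$
Each integrand is continuous in $t$ and is at most $2L$, by (10). For fixed $\ell$ and $t\in(0,1)$ it tends to $0$ as $r,\rho\uparrow1$, by (7), (11) and (12). Since $\sum s_\ell<\infty$, dominated convergence shows that $\Delta_r$ is Cauchy in $S_1$.

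The operator norm limit of $\Delta_r$ is $f(T_1)-f(T_0)$. Hence this operator is of trace class and (3) holds. Finally, take $g=f_r$ in (9) and let $r\uparrow1$. The left side converges by (3), and the right side by dominated convergence. This gives (2). ∎

## 3. Complements

Nothing in this section is used in §2.

### 3.1. The definitions of $\mathrm{OL}_A$ agree

Let $\mathrm{OL}(\mathbb T)$ be the class of $f\in C(\mathbb T)$ such that, for some $L$,
$$
\|f(U)-f(V)\|\le L\|U-V\|\qquad\text{for all unitaries }U,V. \tag{13}
$$
For such $f$, let $f_r=\sum r^{|n|}\hat f(n)\zeta^n$ be the Poisson mean. It is an average of rotations of $f$, so it satisfies (13) with the same $L$.

For $g$ on $\mathbb T$ with $\sum|n\hat g(n)|<\infty$, define a symmetric $\mathbb Z\times\mathbb Z$ matrix by
$$
G_g(j,k)=\begin{cases}\hat g(j+k+1),&j,k\ge0,\\ -\hat g(j+k+1),&j,k<0,\\ 0,&\text{otherwise.}\end{cases}
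$$
For unitary $U$ put $D_g(U)[X]=\sum G_g(j,k)\,U^jXU^k$. For analytic $g$ this agrees with the earlier definition. Identity (5) still holds, and $D_g(U)[I]=g'(U)$, where $g'=\sum n\hat g(n)\zeta^{n-1}$. Along any $C^1$ path of unitaries, termwise differentiation gives $\frac d{dt}g(U_t)=D_g(U_t)[\dot U_t]$.

Apply this to $U_t=e^{itC}U$ with $C$ bounded and self-adjoint. Then (13) gives $\|D_{f_r}(U)[CU]\|\le L\|C\|$. Every bounded $X$ equals $(C_1+iC_2)U$, with $C_1,C_2$ self-adjoint of norm at most $\|X\|$. Hence
$$
\|D_{f_r}(U)[X]\|\le2L\|X\|. \tag{14}
$$

Suppose that $f$ also lies in the disc algebra. By Sz.-Nagy's dilation theorem [SNF, Chapter I], for each contraction $T$ on $H$ there is a unitary $U$ on a larger space with $T^n=P_HU^n|_H$ for all $n\ge0$. Then $D_{f_r}(T)[X]$ is the compression of $D_{f_r}(U)[X\oplus0]$, so its norm is at most $2L\|X\|$. Formula (4) holds in operator norm for any two contractions. Applying it to $f_r$ and letting $r\uparrow1$ gives (1) with constant $2L$.

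Thus Theorem 1 applies to every disc algebra function satisfying (13). In particular it applies under the definition by normal operators used in [MNP2].

### 3.2. Unitary pairs

The same method gives the theorem of Krein [K2] and Aleksandrov and Peller [AP2], which is Theorem 5.1 of [MNP2]. In place of Step 1 we use Krein's reduction to rank one and Aleksandrov's spectral averaging identity [A], whose short proof we include.

**Theorem 2.** *Let $U_0,U_1$ be unitaries with $U_1-U_0\in S_1$. There is a real $\xi\in L^1(\mathbb T)$ such that, for every $f\in\mathrm{OL}(\mathbb T)$, we have $f(U_1)-f(U_0)\in S_1$ and*
$$
\operatorname{tr}\big(f(U_1)-f(U_0)\big)=\int_{\mathbb T}f'\xi\,d\zeta .
$$

*Proof.* Repeat Step 3, starting from (14) and using $\Lambda_r=\operatorname{diag}(r^{|j+1/2|})_{j\in\mathbb Z}$. This gives
$$
\|D_{f_r}(U)[X]\|_1\le2L\|X\|_1,\qquad \|G_{f_r}-G_f\|_1\to0. \tag{15}
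$$

*Rank one.* Let $V$ be unitary, $e$ a unit vector, $Q=e\otimes e$ and $V_\theta=e^{i\theta Q}V$. For $n\ge1$, the function
$$
\langle V_\theta^ne,e\rangle=e^{i\theta}\langle VV_\theta^{n-1}e,e\rangle
$$
is a polynomial in $e^{i\theta}$ without constant term, so its mean is zero. Taking conjugates and approximating by trigonometric polynomials, we get
$$
\frac1{2\pi}\int_{-\pi}^{\pi}\langle h(V_\theta)e,e\rangle\,d\theta=\int_{\mathbb T}h\,dm
\qquad(h\in C(\mathbb T)). \tag{16}
$$
Let $|\alpha|\le\pi$. Up to sign, the functional $h\mapsto\frac1{2\pi}\int_0^\alpha\langle h(V_\theta)e,e\rangle\,d\theta$ is positive, and by (16) it is dominated by $m$. So it equals $\int h\eta\,dm$ for a real $\eta$ with $\int|\eta|\,dm=|\alpha|/2\pi$.

If $\sum|n\hat g(n)|<\infty$, then
$$
g(V_\alpha)-g(V)=i\int_0^\alpha D_g(V_\theta)[Q]\,V_\theta\,d\theta. \tag{17}
$$
Taking traces gives
$$
\operatorname{tr}\big(g(V_\alpha)-g(V)\big)=i\int_0^\alpha\langle V_\theta g'(V_\theta)e,e\rangle\,d\theta=\int_{\mathbb T}g'\eta\,d\zeta. \tag{18}
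$$

Next, every matrix $G$ with absolutely summable entries satisfies
$$
\frac1{2\pi}\int_{-\pi}^\pi\Big\|\sum_{j,k}G(j,k)\,V_\theta^jQV_\theta^k\Big\|_1\,d\theta\le\|G\|_1 .
$$
To see this, first let $G(j,k)=\hat a(j)\hat b(k)$ for trigonometric polynomials $a,b$. The integrand is then $\|a(V_\theta)e\|\,\|b(V_\theta)^*e\|$. By Cauchy–Schwarz and (16), its mean is at most $\|a\|_{L^2}\|b\|_{L^2}=\|G\|_1$. The Schmidt expansion gives the inequality for finite matrices, and truncation gives it in general. Together with (17), this yields
$$
\|g(V_\alpha)-g(V)\|_1\le2\pi\|G_g\|_1. \tag{19}
$$

*The general case.* Diagonalize the normal trace class operator $U_1U_0^*-I$. This gives $U_1=\exp\big(i\sum_{\ell\ge1}\alpha_\ell Q_\ell\big)U_0$, where the $Q_\ell$ are mutually orthogonal rank one projections, $|\alpha_\ell|\le\pi$ and $\sum|\alpha_\ell|<\infty$. Put $W_0=U_0$ and $W_\ell=e^{i\alpha_\ell Q_\ell}W_{\ell-1}$. This sequence either ends at $U_1$ or converges to it in norm.

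Let $\eta_\ell$ be the function in (18) for the pair $W_{\ell-1},W_\ell$. Then $\xi=\sum\eta_\ell$ is real and integrable. Consider the expansion
$$
f_r(U_1)-f_r(U_0)=\sum_\ell\big(f_r(W_\ell)-f_r(W_{\ell-1})\big).
$$
By (15) and (17), its $\ell$th term has trace norm at most $2L|\alpha_\ell|$. So by (18) the sum has trace $\int f_r'\xi\,d\zeta$. Each term converges in $S_1$ as $r\uparrow1$, by (15) and by (19) with $g=f_r-f_\rho$. By dominated convergence the sum converges in $S_1$, necessarily to $f(U_1)-f(U_0)$.

Finally, $\zeta f_r'$ is the Poisson mean of the bounded function $\zeta f'$. Hence $\int f_r'\xi\,d\zeta\to\int f'\xi\,d\zeta$. ∎

**Remark.** The formulas for resolvent comparable self-adjoint and maximal dissipative pairs [MNP2, Theorems 6.3 and 7.2] follow from Theorems 2 and 1 by the Cayley transform, exactly as in that paper. We do not reprove its further results on additive perturbations of unbounded operators, A-integrals or intermediate contractions.

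## References

[A] A. B. Aleksandrov, *Multiplicity of boundary values of inner functions*, Izv. Akad. Nauk Armyan. SSR Ser. Mat. 22 (1987), 490–503.

[AP1] A. B. Aleksandrov and V. V. Peller, *Operator Lipschitz functions*, Russian Math. Surveys 71 (2016), 605–702.

[AP2] A. B. Aleksandrov and V. V. Peller, *Krein's trace formula for unitary operators and operator Lipschitz functions*, Funct. Anal. Appl. 50 (2016); arXiv:1611.01630.

[BS] M. Sh. Birman and M. Z. Solomyak, *Remarks on the spectral shift function*, J. Soviet Math. 3 (1975), 408–419.

[CS] A. Chattopadhyay and K. B. Sinha, *Trace formula for contractions and it's representation in $\mathbb D$*, arXiv:2102.06498.

[FP] R. L. Frank and A. Pushnitski, *Kato smoothness and functions of perturbed self-adjoint operators*, arXiv:1901.04731.

[K1] M. G. Krein, *On the trace formula in perturbation theory*, Mat. Sbornik 33 (1953), 597–626.

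[K2] M. G. Krein, *On perturbation determinants and a trace formula for unitary and self-adjoint operators*, Dokl. Akad. Nauk SSSR 144 (1962), 268–271.

[KS] E. Kissin and V. S. Shulman, *On fully operator Lipschitz functions*, J. Funct. Anal. 253 (2007), 711–728.

[MNP1] M. M. Malamud, H. Neidhardt and V. V. Peller, *Analytic operator Lipschitz functions in the disk and a trace formula for functions of contractions*, Funct. Anal. Appl. 51 (2017); arXiv:1705.07225.

[MNP2] M. M. Malamud, H. Neidhardt and V. V. Peller, *Absolute continuity of spectral shift*, J. Funct. Anal. 276 (2019), 1575–1621; arXiv:1802.10243.

[MNP3] M. M. Malamud, H. Neidhardt and V. V. Peller, *Real spectral shift functions for pairs of contractions and pairs of dissipative operators*, arXiv:2603.25242.

[P1] V. V. Peller, *Hankel operators in the perturbation theory of unitary and self-adjoint operators*, Funct. Anal. Appl. 19 (1985), 111–123.

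[P2] V. V. Peller, *The Lifshits–Krein trace formula and operator Lipschitz functions*, Proc. Amer. Math. Soc. 144 (2016); arXiv:1601.00490.

[SNF] B. Sz.-Nagy and C. Foiaş, *Harmonic Analysis of Operators on Hilbert Space*, North-Holland, 1970.
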